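\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\R{{\bf R}}
\def\CC{{\bf C}}
\def\HH{{\bf H}}
\def\e{{\rm e}}
\def\ep{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On joint infinite divisibility for excursions\\ of linear diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(G_T,D_T)$ be the excursion interval of a recurrent linear diffusion which contains an independent exponential time $T$. Salminen, Vallois and Yor proved that $T-G_T$, $D_T-T$ and $D_T-G_T$ are infinitely divisible. We extend this to all real linear combinations of $G_T,T,D_T$, and give a necessary and sufficient condition for the vector itself to be infinitely divisible. The condition fails if the bottom of the spectrum of the killed diffusion is isolated. It holds if the Laplace exponent of the inverse local time is univalent, and univalence corresponds exactly to a L\'evy measure of positive type. For a drift $b$ such that $b'+b^2$ is nonincreasing, or has a completely monotone derivative, the spectral obstruction is the only one. We also determine when the excursion length is a generalized gamma convolution for all rates of $T$. Ornstein-Uhlenbeck and Bessel processes serve as examples.
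\end{abstract}

\section{Introduction and preliminaries}

{\bf 1.1}\hskip2mm Let $X$ be a recurrent regular diffusion on $\R_+$, started at $0$ and instantaneously reflected there. It has scale function $S$, with $S(0)=0$, and an atomless speed measure $m$. Let $T$ be an independent exponential time of rate $\alpha>0$, and put
$$
G_T:=\sup\{s\le T:X_s=0\},\qquad D_T:=\inf\{s\ge T:X_s=0\},
$$
$$
A_T:=T-G_T,\qquad B_T:=D_T-T,\qquad \Delta_T:=A_T+B_T.
$$
Salminen, Vallois and Yor \cite[Section 4.3]{SVY} proved that each of $A_T$, $B_T$ and $\Delta_T$ is infinitely divisible. Our aim is to pass from these three laws to the joint law of $(G_T,T,D_T)$.

In Section 2 we show that every real linear combination of $G_T,T,D_T$ is infinitely divisible, and we find all $X$ for which $\Delta_T$ is a generalized gamma convolution for every $\alpha$. Section 3 concerns the vector. It contains an exact criterion (Proposition \ref{crit}), a spectral obstruction (Theorem \ref{obstr}), and our central result, Theorem \ref{univ}: the vector is infinitely divisible whenever the Laplace exponent of the inverse local time is univalent. In Section 4 the question is settled for two large classes of drifts (Theorems \ref{decr} and \ref{incr}). The examples of Section 5 exhibit sharp thresholds and show the limits of these results.

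The work connects with the literature as follows.
\begin{itemize}
\item Passage events of subordinators at independent levels were studied by Winkel \cite{Wi}. The result of \cite{SVY} for $\Delta_T$ rests on Kristiansen's theorem \cite{Kr}. So does our Theorem \ref{lin}, which is a short extension of their argument. The proofs of joint infinite divisibility do not use it.
\item For Bessel processes, Bertoin, Fujita, Roynette and Yor \cite{BFRY} showed that $\Delta_T$ is a generalized gamma convolution and computed its L\'evy measure; see also \cite{JRY,JY}. By scaling, their formula also yields the infinite divisibility of $(A_T,B_T)$ in that case. We know of no earlier result on this property for general diffusions.
\item FitzGerald \cite{Fi} and Horn \cite{Ho}, following Loewner, characterized univalent Pick functions by the positive definiteness of all positive powers of their difference quotients. The converse half of Theorem \ref{univ} is a form of their theorem. What is new is that these powers are Laplace transforms of \emph{positive} measures. For other probabilistic uses of Loewner chains, see \cite{FHS,GHP}.
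\item Section 4 borrows two classical devices: Kaluza's recursion for log-convex sequences \cite{Ka}, and Martin's expansion of Jost solutions for sums of exponentials \cite{Ma}. The Pick property behind Lemma \ref{jost} is familiar for reflectionless potentials; see \cite{HMR}.
\end{itemize}

\noindent
{\bf 1.2}\hskip2mm We list the facts to be used. Write $\HH$ for the open upper half-plane and $\Sigma:=\CC\setminus(-\infty,0]$.
\begin{description}
\item{(i)} The inverse local time $\tau$ at $0$ has no drift. Its L\'evy density and Laplace exponent have the Krein representations
\begin{equation}\label{krein}
\nu(a)=\int\e^{-az}M(dz),\qquad \Phi(\lambda)=\int\frac{\lambda}{z(z+\lambda)}\,M(dz),
\end{equation}
where $M$ is a measure on $(0,\infty)$ and $\Phi(\infty)=\infty$. The support of $M$ is the spectrum in $L^2(m)$ of minus the generator of $X$ killed at $0$ (see \cite{KS,SVY}). We put $z_0:=\min\supp M$. The function $\Phi$ is holomorphic in $\Sigma$ and maps $\HH$ into itself. We call it \emph{univalent} if it is injective in $\HH$, or equivalently in $\Sigma$.

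\item{(ii)} A function on $(0,\infty)^d$ is completely monotone if and only if it is the Laplace transform of a positive measure on $\R_+^d$. A law on $\R_+^d$ with Laplace transform $\e^{-\psi}$ is infinitely divisible if and only if the first partial derivatives of $\psi$ are completely monotone (see \cite{Bo}). For such $\psi$, the law with transform $1/(1+\psi)$ is called \emph{geometrically infinitely divisible}. It is the law of a subordinator at an exponential time, hence infinitely divisible. Both classes are closed under weak convergence.

\item{(iii)} Landau's theorem \cite[Theorem II.5b]{Wd}: if the Laplace transform of a positive measure on $\R_+$ agrees, for large arguments, with a function which is real analytic on $(c,\infty)$, then it converges on $(c,\infty)$.

\item{(iv)} A \emph{Stieltjes function} has the form $c+\int_{\R_+}(\lambda+z)^{-1}\sigma(dz)$ with $c,\sigma\ge0$. Equivalently, it is holomorphic in $\Sigma$, nonnegative on $(0,\infty)$, and has nonpositive imaginary part in $\HH$. These functions are completely monotone and form a class closed under pointwise limits. A law on $\R_+$ with Laplace transform $L$ is a generalized gamma convolution (GGC) if and only if $-L'/L$ is a Stieltjes function. Such laws are self-decomposable. See \cite[Chapters 2, 7, 8, 9]{SSV}.

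\item{(v)} Kristiansen's theorem \cite{Kr}: the product of a Gamma(2) variable and an independent nonnegative variable is infinitely divisible.
\end{description}

\noindent
{\bf 1.3}\hskip2mm Let $p$ be the transition density of $X$ with respect to $m$. Let $H_0$ be the hitting time of $0$ and $f_{y0}$ its $\P_y$-density. By the last exit decomposition and the identity $\nu(u+v)=\int f_{y0}(u)f_{y0}(v)\,m(dy)$ (see \cite[Sections 1.3 and 4.2]{SVY}), the triple $(G_T,A_T,B_T)$ has density
$$
\alpha\,\e^{-\alpha(g+u)}\,p(g;0,0)\,\nu(u+v).
$$
So $G_T$ is independent of $Y_T:=(A_T,B_T)$. Its Laplace transform is $\Phi(\alpha)/\Phi(\alpha+\lambda)$, and it is infinitely divisible by (ii). Consequently, \emph{$(G_T,T,D_T)$ is infinitely divisible if and only if $Y_T$ is.}

With $\varphi_\lambda(y):=\E_y(\e^{-\lambda H_0})$ and
\begin{equation}\label{K}
K(s,t):=\frac{\Phi(s)-\Phi(t)}{s-t}=\int\frac{M(dz)}{(s+z)(t+z)}=\int\varphi_s\,\varphi_t\,dm,
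\end{equation}
we have
\begin{equation}\label{LT}
\E_0\left(\e^{-sA_T-tB_T}\right)=\frac{K(\alpha+s,t)}{K(\alpha,0)}.
\end{equation}
The difference quotient of another function $F$ is denoted by $K_F$.

\section{Linear combinations}

\subsection{Infinite divisibility}

\begin{thm}\label{lin}
Every real linear combination of $G_T$, $T$ and $D_T$ is infinitely divisible.
\end{thm}

\begin{proof}
It suffices to treat $c_1A_T+c_2B_T$ in the two cases $c_1,c_2\ge0$ and $c_1>0>c_2$. By (\ref{K}) and (\ref{LT}), $Y_T$ has the law of $(E_1/(\alpha+Z),E_2/Z)$. Here $E_1,E_2,Z$ are independent, the $E_i$ are standard exponential, and the law of $Z$ is proportional to $M(dz)/(z(\alpha+z))$. The Gamma(2) variable $E_1+E_2$ is independent of $E_1/(E_1+E_2)$, so the first case follows from (v).

For $w_1>0>w_2$,
$$
\frac1{(1-\zeta w_1)(1-\zeta w_2)}=\frac{w_1}{w_1-w_2}\,\frac1{1-\zeta w_1}+\frac{-w_2}{w_1-w_2}\,\frac1{1-\zeta w_2}
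$$
is a convex combination. Hence in the second case our variable has the law of $WE_1$, with $W$ real and independent of $E_1$. Such laws are infinitely divisible (Steutel \cite{St}); we recall why.

By approximation, let $W$ take finitely many nonzero values, and put $g(\zeta):=\E(1-\zeta W)^{-1}$. The rational function $\zeta g(\zeta)$ maps $\HH$ into itself, so its zeros and poles are real, simple and interlacing. One zero is at the origin. Therefore $g$ is a product of factors $(1-\zeta/r')/(1-\zeta/r)$ with $1<r'/r\le\infty$. Each factor belongs to the infinitely divisible law with L\'evy density $(\e^{-rx}-\e^{-r'x})/|x|$ on $\{rx>0\}$.
\end{proof}

\subsection{Generalized gamma convolutions}

The next result extends the GGC property of \cite{BFRY}, where $\Phi(\lambda)=c\lambda^\beta$, to its full range.

\begin{thm}\label{ggc}
The following are equivalent.
\begin{description}
\item{\bf a.} $\Delta_T$ is a GGC for every $\alpha>0$.
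\item{\bf b.} $-\Phi''/\Phi'$ is a Stieltjes function.
\item{\bf c.} $c_1A_T+c_2B_T$ is a GGC for all $c_1,c_2\ge0$ and $\alpha>0$.
\end{description}
\end{thm}

\begin{proof}
Clearly c implies a. Under a, the functions
$$
-\frac{\Phi'(\lambda+\alpha)-\Phi'(\lambda)}{\Phi(\lambda+\alpha)-\Phi(\lambda)}
$$
are Stieltjes, and $\alpha\to0$ gives b.

Assume b, say $-\Phi''/\Phi'=c+\int(\lambda+z)^{-1}U(dz)$. If $c>0$ or $U(\R_+)>1$, then $\Phi'$ is integrable at infinity, contrary to $\Phi(\infty)=\infty$. Thus
\begin{equation}\label{SC}
\Phi'(\lambda)=\Phi'(1)\exp\left(-\int\log\frac{\lambda+z}{1+z}\,U(dz)\right),\qquad 0<U(\R_+)\le1.
\end{equation}
Approximate $U$ weakly by finitely supported measures of mass less than $1$. By (iv), it is then enough to show that $-L'/L$ is Stieltjes when
$$
L(\lambda)=K_F(\alpha+c_1\lambda,c_2\lambda),\qquad F'(\lambda)=\prod_j(\lambda+z_j)^{-\theta_j},
$$
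with $c_1,c_2,z_j,\theta_j>0$ and $\theta:=\sum\theta_j<1$.

In $\HH$ the values of $F'$ lie in the sector $-\pi\theta\le\arg\le0$, of opening less than $\pi$. Since $K_F(s,t)$ is the mean of $F'$ over the segment $[s,t]$, the function $L$ has no zeros in $\HH$, and $\arg L$ is bounded and harmonic there.

The function $F$ is continuous up to $\R$, and $\arg F'(x)=-\pi\sum_{z_j<-x}\theta_j$ is nondecreasing on $\R$. For real $x<y$, the argument of $F(y)-F(x)$ lies between $\arg F'(x+)$ and $\arg F'(y-)$. Increasing $y$ adds a vector whose argument is at least as large, and decreasing $x$ adds one whose argument is at most as large. So $\arg K_F(x,y)$ is nondecreasing in both variables, and the boundary values of $\arg L$ are nondecreasing. By the Poisson formula, $\im(L'/L)=\partial_x\arg L\ge0$ in $\HH$. As $L$ is positive and decreasing on $(0,\infty)$, (iv) applies.
\end{proof}

\begin{remark}
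{\rm Formula (\ref{SC}) is of Schwarz-Christoffel type. Geometrically, condition b says that $\Phi$ maps $\HH$ conformally onto a convex domain.}
\end{remark}

\section{Joint infinite divisibility}

\subsection{A criterion}

Introduce the kernel, real analytic on $(0,\infty)^2$,
\begin{equation}\label{Q}
Q(s,t):=\partial_s\partial_t\log K(s,t)=\frac{\Phi'(s)\Phi'(t)}{(\Phi(s)-\Phi(t))^2}-\frac1{(s-t)^2}.
\end{equation}

\begin{proposition}\label{crit}
The vector $Y_T$ is infinitely divisible if and only if $Q$ is completely monotone on $(0,\infty)^2$. In particular, the property does not depend on $\alpha$. When it holds, $Y_T$ has no drift and has L\'evy measure $\e^{-\alpha u}\Lambda(du,dv)$, where $\Lambda$ is the symmetric measure on $(0,\infty)^2$ determined by
\begin{equation}\label{Lam}
Q(s,t)=\int uv\,\e^{-su-tv}\,\Lambda(du,dv).
\end{equation}
\end{proposition}

\begin{proof}
Since $\Phi(\infty)=\infty$,
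$$
N(s,t):=-\partial_s\log K(s,t)=\frac1{s-t}-\frac{\Phi'(s)}{\Phi(s)-\Phi(t)}\longrightarrow0\qquad(t\to\infty).
$$
Hence $N(s,t)=\int_t^\infty Q(s,r)\,dr$. If $Q$ is completely monotone, so is $N$, and by symmetry so is $-\partial_t\log K$. By (ii), $Y_T$ is infinitely divisible.

Conversely, let $Y_T$ have drift $(d_1,d_2)$ and L\'evy measure $\Pi$. Then $N(\alpha+s,t)=d_1+\int u\,\e^{-su-tv}\,\Pi(du,dv)$. Letting $t\to\infty$ shows that $d_1=0$ and that $\Pi$ does not charge $\{v=0\}$. The same applies to the other coordinate. Differentiation gives (\ref{Lam}) for $s>\alpha$, $t>0$, with $\Lambda:=\e^{\alpha u}\Pi$. By Landau's theorem applied to $Q(s,s)$, the integral converges for all $s,t>0$, and (\ref{Lam}) extends by analyticity.
\end{proof}

\subsection{A spectral obstruction}

\begin{thm}\label{obstr}
If $z_0$ is an isolated point of $\supp M$, then $Y_T$ is not infinitely divisible.
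\end{thm}

\begin{proof}
Here $z_0>0$ is an atom of $M$, and $M((z_0,z_1))=0$ for some $z_1>z_0$. By (\ref{K}), $\widetilde K(s,t):=(s+z_0)(t+z_0)K(s,t)$ is real analytic on $(-z_1,\infty)^2$ and positive on the diagonal. Since $Q=\partial_s\partial_t\log\widetilde K$, the function $Q(s,s)$ continues analytically along $(-z_1,\infty)$.

Suppose that $Y_T$ is infinitely divisible. By Landau's theorem, the integral in (\ref{Lam}) then defines a holomorphic extension of $Q$ to $\re s,\re t>-z_1$. By (\ref{krein}), $\Phi(s)\to+\infty$ as $s\uparrow-z_0$. Also, $\Phi$ maps $(0,\infty)$ onto itself. So there are $s_*\in(-z_1,-z_0)$ and $t_*>0$ with $\Phi(s_*)=\Phi(t_*)$. The identity
$$
(\Phi(s)-\Phi(t_*))^2\left(Q(s,t_*)+(s-t_*)^{-2}\right)=\Phi'(s)\Phi'(t_*)
$$
holds between meromorphic functions in $\re s>-z_1$. At $s=s_*$ the left side vanishes. The right side is positive, because $\Phi'(\lambda)=\int(z+\lambda)^{-2}M(dz)$. This is a contradiction.
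\end{proof}

By the criterion of Kac and Krein \cite{KK}, the spectrum is discrete if $S(x)\,m((x,\infty))\to0$ as $x\to\infty$. Theorem \ref{obstr} applies to all such diffusions.

\subsection{Univalent exponents}

Let $\cal F$ be the space of real continuous functions on $(0,\infty)$ with $|f(u)|\le Cu\,\e^{-\ep u}$ for some $C,\ep>0$. We say that $\Lambda$ is \emph{of positive type} if $\int f(u)f(v)\,\Lambda(du,dv)\ge0$ for all $f\in\cal F$.

\begin{thm}\label{univ}
{\bf a.} If $\Phi$ is univalent, then $(G_T,T,D_T)$ is infinitely divisible and $\Lambda$ is of positive type.

\noindent{\bf b.} Conversely, if $(G_T,T,D_T)$ is infinitely divisible and $\Lambda$ is of positive type, then $\Phi$ is univalent.
\end{thm}

We use the chordal Loewner theorem (see \cite[Section 4.1]{La} or \cite{dMG}). Let $\gamma$ be a Jordan arc which starts at $a\in\R$ and otherwise lies in $\HH$. It can be parametrized by an interval $[0,r_0]$ so that the conformal maps $\eta_r$ of $\HH\setminus\gamma[0,r]$ onto $\HH$, normalized by $\eta_r(w)-w\to0$ at infinity, satisfy
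\begin{equation}\label{loew}
\partial_r\eta_r(w)=\frac2{\eta_r(w)-\xi_r},\qquad\eta_0(w)=w.
\end{equation}
Here $\xi_r=\eta_r(\gamma(r))$ is real and continuous in $r$. Each $\eta_r$ extends by reflection across $(a,\infty)$, and maps this interval onto some $(a_r,\infty)$ with $a_r\ge\xi_r$.

\begin{proof}[Proof of Theorem \ref{univ}]
{\bf a.} We first consider slit maps. For $\gamma$ as above, let
$$
\Omega_\gamma:=\CC\setminus\big((-\infty,a]\cup\gamma\cup\overline\gamma\big),
$$
the bar denoting conjugation. Let $F$ map $\Sigma$ conformally onto $\Omega_\gamma$, with $F(1)>a$ and $F'(1)>0$. By symmetry, $F(\HH)=\HH\setminus\gamma$ and $F((0,\infty))=(a,\infty)$. The map $\eta_{r_0}\circ F-a_{r_0}$ is an automorphism of $\Sigma$ whose value and derivative at $1$ are positive. It is therefore $s\mapsto\kappa s$ for some $\kappa>0$.

By (iv), each of the functions
$$
f_r(s):=\frac1{\eta_r(F(s))-\xi_r}
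$$
is Stieltjes. Since $f_r(1)\le2|f_r(i)|$ is bounded in $r$, they are locally uniformly bounded in $\Sigma$. For $s,t\in\HH$, equation (\ref{loew}) gives
$$
\partial_r\log K_{\eta_r\circ F}(s,t)=-2f_r(s)f_r(t).
$$
Integrate over $[0,r_0]$, use $K_{\eta_{r_0}\circ F}=\kappa$, and continue analytically to $\Sigma^2$. This yields
\begin{equation}\label{key}
\partial_s\partial_t\log K_F(s,t)=2\int_0^{r_0}f_r'(s)f_r'(t)\,dr.
\end{equation}
Each $-f_r'$ is completely monotone. So on $(0,\infty)^2$ the right side of (\ref{key}) is both completely monotone and a positive semidefinite kernel.

Next we approximate $\Phi$ by slit maps. Let $\Sigma_n$ be the image of the disc $|\zeta|<1-1/n$ under $\zeta\mapsto(1+\zeta)^2/(1-\zeta)^2$. The domains $\Phi(\Sigma_n)$ increase to $\Phi(\Sigma)$. Each is bounded by a symmetric Jordan curve which meets $\R$ in exactly two points, one on either side of $\Phi(1)$. Let $\gamma$ be a proper initial arc of the upper half of this curve, starting from the left point. As $\gamma$ grows to the whole upper half, the domains $\Omega_\gamma$ decrease. The component of $\Phi(1)$ in the interior of their intersection is $\Phi(\Sigma_n)$.

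Carath\'eodory's kernel theorem \cite[Theorem 1.8]{Po} states that kernel convergence of domains gives locally uniform convergence of their normalized Riemann maps. Applying it twice, we find slit maps $F$, with $F(1)=\Phi(1)$, which converge to $\Phi$ locally uniformly in $\Sigma$.

The kernels (\ref{key}) then converge to $Q$ on $(0,\infty)^2$, with all derivatives. So $Q$ is completely monotone, and Proposition \ref{crit} gives infinite divisibility. Moreover $Q$ is positive semidefinite. By (\ref{Lam}), this is the required inequality for the functions $f(u)=u\sum c_j\e^{-s_ju}$. It extends to $\cal F$, because $uv\,\e^{-\ep(u+v)}\Lambda$ is a finite measure and the exponentials span a dense subspace of $L^2$ of its marginal.

\smallskip
{\bf b.} Let $\cal H$ be the Hilbert space obtained from ${\cal F}+i\cal F$ and the form $\langle f,g\rangle:=\int f(u)\overline{g(v)}\,\Lambda(du,dv)$. The bilinear form $[f,g]:=\langle f,\overline g\rangle$ is bounded on $\cal H$. The functions $e_z(u):=\e^{-zu}-\e^{-u}$ depend holomorphically on $z$ for $\re z>0$, as elements of $\cal H$. Integrating (\ref{Lam}) gives
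\begin{equation}\label{gram}
K(z,w)K(1,1)=K(z,1)K(1,w)\exp\,[e_z,e_w].
\end{equation}
For $\im z>0>\im w$, none of the four values of $K$ here vanishes. Hence $[e_z,e_w]$ extends holomorphically to this product of half-planes.

Let $\chi$ map the unit disc conformally onto $\HH$, with $\chi(0)=1+i$, and write $e_{\chi(\zeta)}=\sum h_n\zeta^n$ near $0$. Then
$$
\sum_{n,l}\langle h_n,h_l\rangle\,\zeta^n\omega^l=\big[e_{\chi(\zeta)},e_{\overline{\chi(\overline\omega)}}\big]
$$
extends holomorphically to the bidisc. Cauchy's estimates give $\limsup\|h_n\|^{1/n}\le1$. So $z\mapsto e_z$ extends holomorphically to $\HH$, and (\ref{gram}) holds on $\HH^2$. Thus $K$ has no zeros in $\HH^2$, that is, $\Phi$ is univalent.
\end{proof}

\begin{corollary}\label{thorin}
If $\tau_1$ is a GGC, or if the conditions of Theorem \ref{ggc} hold, then $(G_T,T,D_T)$ is infinitely divisible.
\end{corollary}

\begin{proof}
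In both cases $\im\Phi'<0$ in $\HH$, by (iv) and (\ref{SC}) respectively. Averaging over segments gives $\im K<0$ in $\HH^2$, so $\Phi$ is univalent.
\end{proof}

\section{Conditions on the drift}

In this section $X$ has generator $\frac12\frac{d^2}{dx^2}+b\,\frac d{dx}$, where $b$ is locally absolutely continuous on $(0,\infty)$ and may be singular at $0$. Put
$$
h(x):=\exp\int_1^xb(y)\,dy,\qquad q:=b'+b^2=h''/h,
$$
and take $m(dx)=2h^2dx$ and $S'=h^{-2}$. We call $q$ the \emph{potential}. The function $g_\lambda:=h\varphi_\lambda$ solves $g''=(q+2\lambda)g$, and (\ref{K}) reads
\begin{equation}\label{Kg}
K(s,t)=2\int_0^\infty g_s(y)g_t(y)\,dy.
\end{equation}

For $x>0$, let $X^{(x)}$ be the diffusion on $[x,\infty)$ with the same generator, started and reflected at $x$. Let $\Phi_x$ and $Y_T^{(x)}$ refer to its excursions from $x$. With $\rho_x(\lambda):=-g_\lambda'(x)/g_\lambda(x)$, formula (\ref{K}) at $t=0$ gives
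\begin{equation}\label{Phix}
\Phi_x(\lambda)=\frac\lambda{\varphi_\lambda(x)}\int_x^\infty\varphi_\lambda\,dm=h(x)^2\big(\rho_x(\lambda)+b(x)\big).
\end{equation}
In particular $\Phi_x\to\Phi$ on $(0,\infty)$ as $x\downarrow0$. By Vitali's theorem the convergence is locally uniform in $\Sigma$.

\subsection{Nonincreasing potentials}

\begin{thm}\label{decr}
{\bf a.} If $q$ is nonincreasing, then $Y_T$ and all the $Y_T^{(x)}$ are geometrically infinitely divisible, for every $\alpha$.

\noindent{\bf b.} Conversely, if $q$ is continuous and, for some $\alpha$, all the $Y_T^{(x)}$ are geometrically infinitely divisible, then $q$ is nonincreasing.
\end{thm}

\begin{proof}
{\bf a.} It suffices to treat $Y_T$. We have $q\ge0$, since otherwise the positive solution $h$ of $h''=qh$ would oscillate at infinity. Fix $\delta>0$. Let $W$ be a Brownian motion started at $\delta$, and let $H$ be its hitting time of $0$. By Girsanov's theorem, for $x>0$ and $\lambda\ge0$,
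$$
\frac{g_\lambda(x+\delta)}{g_\lambda(x)}=\E\exp\left(-\lambda H-\frac12\int_0^Hq(x+W_r)\,dr\right).
$$
Thus $g_\lambda$ is nonincreasing, and the ratio is the Laplace transform of a finite measure which increases with $x$.

Let $\cal C$ be the cone of Laplace transforms of finite positive measures on $\R_+^2$. For $n\ge1$ put
$$
f_n(s,t):=\frac{g_{\alpha+s}((n+1)\delta)\,g_t((n+1)\delta)}{g_{\alpha+s}(n\delta)\,g_t(n\delta)},\qquad u_n:=f_1\cdots f_n,\qquad u_0:=1.
$$
Then $f_n\in\cal C$, and $f_n-f_l\in\cal C$ for $l\le n$. Define $c_1,c_2,\dots$ by $u_n=\sum_{j=1}^nc_ju_{n-j}$. We have $c_1=f_1$, and $u_{n+1}=f_{n+1}u_n$ gives
$$
c_{n+1}=\sum_{j=1}^nc_j\,(f_{n+1}-f_{n+1-j})\,u_{n-j}.
$$
By induction every $c_n$ belongs to $\cal C$.

The function $g_{\alpha+s}g_t$ is nonincreasing and integrable, so $U_\delta:=\sum_{n\ge0}u_n$ is finite for $s,t\ge0$. Hence $U_\delta=1/(1-C)$ with $C:=\sum c_n\in\cal C$ and $C(0,0)<1$. Therefore
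$$
\frac{U_\delta(s,t)}{U_\delta(0,0)}=\left(1+\frac{C(0,0)-C(s,t)}{1-C(0,0)}\right)^{-1}
$$
is the transform of a geometrically infinitely divisible law. Now
$$
2\delta\,h(\delta)^2\varphi_{\alpha+s}(\delta)\varphi_t(\delta)\,U_\delta(s,t)
$$
is a Riemann sum for (\ref{Kg}) and tends to $K(\alpha+s,t)$ as $\delta\to0$. Since $\varphi_\lambda(0+)=1$, these laws converge to that of $Y_T$.

\smallskip
{\bf b.} We first check that, as $\lambda\to\infty$,
\begin{equation}\label{asy}
\rho_x(\lambda)\to+\infty,\qquad\rho_x(\lambda)^2-2\lambda\to q(x).
\end{equation}
We have $\partial_x\rho=\rho^2-q-2\lambda$, and $\rho_{x+\ep}\ge-b(x+\ep)$ by (\ref{Phix}). Let $q_\pm$ be the extreme values of $q$ on $[x,x+\ep]$, and put $\kappa_\pm:=\sqrt{2\lambda+q_\pm}$. Comparison with constant coefficients places $\rho_x$, for large $\lambda$, between the two numbers
$$
\kappa_\pm\,\frac{\rho_{x+\ep}+\kappa_\pm\tanh\kappa_\pm\ep}{\kappa_\pm+\rho_{x+\ep}\tanh\kappa_\pm\ep}=\kappa_\pm\left(1+O(\e^{-2\kappa_\pm\ep})\right).
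$$
Letting $\lambda\to\infty$ and then $\ep\to0$ gives (\ref{asy}).

For $s,t>\alpha$ put
$$
I_x:=\int_x^\infty\frac{g_s(y)g_t(y)}{g_s(x)g_t(x)}\,dy=\frac{\rho_x(s)-\rho_x(t)}{2(s-t)},
$$
$$
w_x:=\frac1{I_x}-\rho_x(s)-\rho_x(t)=\frac{(\rho_x(t)^2-2t)-(\rho_x(s)^2-2s)}{\rho_x(s)-\rho_x(t)}.
$$
The hypothesis gives $\partial_s\partial_tw_x=\partial_s\partial_t(1/I_x)\le0$. By (\ref{asy}), $w_x\to0$ when either variable tends to infinity. Integrating over $(s,\infty)\times(t,\infty)$, we get $w_x\le0$. Hence $\partial_xI_x=-I_xw_x\ge0$.

For $x<y$ and $s<t$ this says that $\rho_x(t)-\rho_x(s)\le\rho_y(t)-\rho_y(s)$. Let $t\to\infty$ and use (\ref{asy}) to obtain $\rho_y(s)\le\rho_x(s)$. Then let $s\to\infty$ to obtain $q(y)\le q(x)$.
\end{proof}

\subsection{Potentials with a completely monotone derivative}

For increasing potentials both outcomes occur. In the following class, the conditions of Theorems \ref{obstr} and \ref{univ} turn out to be complementary.

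\begin{thm}\label{incr}
If $q'$ is completely monotone on $(0,\infty)$, the following are equivalent.
\begin{description}
\item{\bf a.} $(G_T,T,D_T)$ is infinitely divisible.
\item{\bf b.} $z_0$ is not an isolated point of $\supp M$.
\item{\bf c.} $\Phi$ is univalent.
\end{description}
\end{thm}

The main step concerns finite sums of exponentials.

\begin{lemma}\label{jost}
Let $V(x)=\sum_{j=1}^Jv_j\e^{-j\ep x}$ with $\ep>0$ and $v_j\ge0$. For $\re k>0$ let $f(k,\cdot)$ be the solution of $f''=(k^2-V)f$ with $f(k,x)\sim\e^{-kx}$ as $x\to\infty$. Suppose that $f(k,x)>0$ for all $k,x>0$. Then, for each $x>0$, the function $k\mapsto-\partial_xf(k,x)/f(k,x)$ is holomorphic and injective in the open first quadrant.
\end{lemma}

\begin{proof}
We may assume that $V\ne0$ and, by scaling, that $\ep=1$. Then $f=\e^{-kx}\psi$, where
\begin{equation}\label{rec}
\psi(k,x)=\sum_{n\ge0}c_n(k)\e^{-nx},\qquad n(n+2k)\,c_n=-\sum_jv_jc_{n-j},
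\end{equation}
with $c_0=1$ and $c_n=0$ for $n<0$. If $|n+2k|\ge\delta$ for all $n\ge1$, the $|c_n|$ are bounded by the Taylor coefficients of the entire function $\exp(\delta^{-1}\sum v_j\zeta^j/j)$. This has three consequences.
\begin{itemize}
\item $\psi$ is meromorphic in $k\in\CC$, with at most simple poles at the points $-n/2$, $n\ge1$.
\item $\psi(k,x)\to1$ as $x\to\infty$, locally uniformly in $k$ away from these points.
\item For fixed $x$, $\psi\to1$ and $\partial_x\psi\to0$ uniformly on the circles $|k|=l/2+1/4$ as the integer $l$ tends to infinity.
\end{itemize}
We shall twice use the following form of the minimum principle. Let a meromorphic function be real on $\R$, and let all its poles be real and simple, with negative residues. If its imaginary part tends to $0$ uniformly on the above circles, then its imaginary part is nonnegative in $\HH$.

Put $\gamma_n:=(2n)^{-1}\sum_jv_jc_{n-j}(-n/2)$. Taking residues in (\ref{rec}) shows that $c_{n+l}$ has residue $-\gamma_nc_l(n/2)$ at $-n/2$. So the residue of $\psi$ there is
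$$
-\gamma_n\,\e^{-nx}\,\psi(n/2,x).
$$
At $k=-n/2$ and for $0<l<n$, the recursion reads $l(n-l)c_l=\sum v_jc_{l-j}$. Hence $\gamma_n\ge0$, with strict inequality when $n$ is a multiple of some $j$ with $v_j>0$. By hypothesis $\psi(n/2,x)>0$. Thus the poles of $\psi(\cdot,x)$ do not depend on $x>0$, they accumulate at $-\infty$, and their residues are negative. It follows that $\im\psi>0$ in $\HH$. In particular, all zeros of $\psi(\cdot,x)$ are real, and $\partial_k\psi>0$ on $\R$ away from the poles.

Let $\cal I$ be one of the intervals into which the poles divide $\R$. On $\cal I$, the function $\psi(\cdot,x)$ increases from $-\infty$ to $+\infty$ or to $1$. So it has exactly one zero $k(x)$ there, and
$$
k'(x)=-\frac{\partial_x\psi}{\partial_k\psi}(k(x),x).
$$
This derivative never vanishes, because a nontrivial solution of the differential equation has only simple zeros. As $\psi\to1$ for $x\to\infty$, the zero $k(x)$ tends to the left end of $\cal I$. Therefore $k'(x)<0$ for all $x>0$.

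Now fix $x$ and consider $R:=-\partial_x\psi/\psi$. It is regular at the poles of $\psi$. Its own poles are the points $k(x)$, with residues $k'(x)<0$. Hence $\im R\ge0$ in $\HH$. So $F(k):=-\partial_xf/f=k+R$ maps $\HH$ into itself, and it is holomorphic and real on $(0,\infty)$. Its Nevanlinna representation gives
$$
K_F(k_1,k_2)=c+\int_{\R_+}\frac{\sigma(dz)}{(k_1+z)(k_2+z)},
$$
where $c\ge0$ and $\sigma$ is a nonzero positive measure. This has negative imaginary part when $k_1,k_2$ lie in the open first quadrant, which proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{incr}]
By Theorems \ref{univ} and \ref{obstr}, c implies a and a implies b. Assume b.

Multiplication by $h$ turns minus the killed generator into $\frac12(-d^2/dx^2+q)$. The regular endpoint $0$ does not contribute to the essential spectrum. The latter is therefore $[q(\infty)/2,\infty)$, and is empty if $q(\infty)=\infty$ (see \cite{We}). So b means that $q(\infty)<\infty$ and that there is no spectrum below $q(\infty)/2$. With $V:=q(\infty)-q$, it follows that
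\begin{equation}\label{form}
\int_0^\infty(\phi'^2-V\phi^2)\,dx\ge0\qquad\mbox{for all real }\phi\in C_c^\infty(0,\infty).
\end{equation}

The function $V$ is completely monotone and vanishes at infinity, so $V(x)=\int_{(0,\infty)}\e^{-zx}v(dz)$ for some measure $v$. Put
$$
V_n(x):=\int_{(0,n]}\e^{-\lceil nz\rceil x/n}\,v(dz).
$$
Then $V_n$ has the form in Lemma \ref{jost} and $0\le V_n\le V$. Also $V_n\to V$ uniformly on $[x,\infty)$ for each $x>0$. Let $f_n(k,\cdot)$ be the corresponding solutions. Suppose that $f_n(k,x)=0$ for some $k,x>0$. Then $\phi:=f_n(k,\cdot){\bf1}_{[x,\infty)}$ satisfies
$$
\int(\phi'^2-V\phi^2)\le\int(\phi'^2-V_n\phi^2)=-k^2\int\phi^2<0,
$$
which contradicts (\ref{form}) after approximation in $H^1_0(x,\infty)$. So Lemma \ref{jost} applies to $V_n$.

Fix $x>0$. The map $\lambda\mapsto k=\sqrt{2\lambda+q(\infty)}$ takes $\HH$ injectively into the first quadrant. Hence $\rho^n_x(\lambda):=-\partial_xf_n(k,x)/f_n(k,x)$ is injective in $\HH$. Let $g$ and $g_n$ be the square integrable solutions on $[x,\infty)$ for $V$ and $V_n$, normalized to be $1$ at $x$. Green's formula gives
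$$
\rho_x^n-\rho_x=\int_x^\infty(V-V_n)\,g\,g_n,\qquad\int_x^\infty|g|^2=\frac{\im\rho_x}{2\im\lambda},
$$
and the analogous identity for $g_n$. Therefore
$$
|\rho_x^n-\rho_x|\le\frac{\sup_{[x,\infty)}(V-V_n)}{2\im\lambda}\,|\rho_x\rho_x^n|^{1/2},
$$
and $\rho_x^n\to\rho_x$ locally uniformly in $\HH$. By Hurwitz's theorem and (\ref{Phix}), $\Phi_x$ is univalent. Letting $x\downarrow0$ and using Hurwitz's theorem again gives c.
\end{proof}

\begin{remark}
{\rm We have not been able to decide whether a and b in Theorem \ref{incr} remain equivalent for every nondecreasing $q$. For an arbitrary diffusion, our only necessary and sufficient condition is the analytic one of Proposition \ref{crit}. Sections 5.1 and 5.4 show that it cannot be replaced by b or by c.}
\end{remark}

\section{Case studies}

\subsection{Ornstein-Uhlenbeck processes}

For $b(x)=-x$, the measure $M$ is carried by the odd positive integers \cite[Section 5.4]{SVY}. By Theorems \ref{lin} and \ref{obstr}, $Y_T$ is not infinitely divisible, although all its one-dimensional projections are. That random vectors can behave in this way was observed by Dwass and Teicher \cite{DT}.

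Now take $b(x)=-x{\bf1}_{\{x<L\}}$. Then $\int z^{-2}M(dz)=m(\R_+)=\infty$ by (\ref{K}). So $z_0=0$, and this point is not isolated. The process agrees with the previous one until it reaches $L$, so $Y_T$ converges in law to the Ornstein-Uhlenbeck vector as $L\to\infty$. By (ii), it is not infinitely divisible for large $L$. Hence the converse of Theorem \ref{obstr} fails in general.

\subsection{Bessel processes with a constant drift}

Let $b(x)=(d-1)/(2x)-\mu$, with $0<d<2$ and $\mu\ge0$. Then
$$
q(x)=\frac{(d-1)(d-3)}{4x^2}-\frac{\mu(d-1)}x+\mu^2.
$$

\begin{proposition}
For this drift, $(G_T,T,D_T)$ is infinitely divisible if and only if $d\le1$ or $\mu=0$.
\end{proposition}

\begin{proof}
If $d\le1$, then $q$ is nonincreasing and Theorem \ref{decr} applies. If $\mu=0$, then $\Phi(\lambda)=c\lambda^{1-d/2}$ is univalent. If $d>1$ and $\mu>0$, then $q'$ is completely monotone and $V(x)\ge\mu(d-1)/x$. So (\ref{form}) fails for $\phi(x/L)$ when $\phi\ne0$ and $L$ is large, and Theorem \ref{incr} concludes the proof.
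\end{proof}

\subsection{An exponential potential}

Let $j_k$ denote the first positive zero of the Bessel function $J_k$. For $\mu>0$ and $0<a<j_\mu$, take $b(x)=\frac d{dx}\log J_\mu(a\e^{-x})$. This diffusion is positive recurrent, and $q(x)=\mu^2-a^2\e^{-2x}$.

\begin{proposition}
For this drift, $(G_T,T,D_T)$ is infinitely divisible if and only if $a\le j_0=2.4048\ldots$
\end{proposition}

\begin{proof}
For $k>0$, the decaying solution of $f''=(k^2-a^2\e^{-2x})f$ is $J_k(a\e^{-x})$. So there is spectrum below $\mu^2/2$ exactly when $J_k(a)=0$ for some $k>0$. Since $j_k$ is continuous, strictly increasing and unbounded in $k$, this means $a>j_0$. Apply Theorem \ref{incr}.
\end{proof}

\subsection{Infinite divisibility without univalence}

Let $b(x)=-\mu\tanh(\mu(1-x)^+)$ with $\mu>0$. Then $q=\mu^2{\bf1}_{(0,1)}$, so $Y_T$ is infinitely divisible by Theorem \ref{decr}. By (\ref{Phix}), $\Phi$ is an affine function of
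$$
\rho_0(\lambda)=\kappa\,\frac{k+\kappa\tanh\kappa}{\kappa+k\tanh\kappa},\qquad k=\sqrt{2\lambda},\quad\kappa=\sqrt{2\lambda+\mu^2}.
$$
Put $2\lambda=\zeta-\mu^2$ with $\zeta\in\HH$. As $\mu\to\infty$, $\rho_0$ tends to $\sqrt\zeta\coth\sqrt\zeta$, locally uniformly in $\zeta$. The limit is not injective in $\HH$, since it takes each large value $iy$ near both of its poles $-\pi^2$ and $-4\pi^2$. By Hurwitz's theorem, $\Phi$ is not univalent for large $\mu$. Hence the assumption of positive type cannot be removed from Theorem \ref{univ}\,b.

\end{document}
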